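\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{euscript}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Po}{\EuScript{P}_o(^{n}C(K))}
\newcommand{\MK}{\EuScript{M}(K)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{An Elementary Approach to Extreme Orthogonally Additive
Polynomials on $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Boyd, Ryan and Snigireva determined the extreme points of the unit ball
of the space of orthogonally additive $n$-homogeneous polynomials on
$C(K)$, for the supremum norm and for the regular norm. We give a short
proof of their theorem, covering both norms and all degrees. One explicit
perturbation shows that an extreme point must be on their list, and
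evaluation on Borel sets shows that everything on the list is extreme.
The proof needs no predual and quotes no result about extreme points. An
elementary proof of the integral representation is included. As
applications, we recover their Banach--Stone theorem and their
description of the weak$^*$ exposed points.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\bf Keywords:} Orthogonally additive polynomial; Regular
norm; Signed measure; Extreme point; Isometry; Exposed point.}
\footnotetext{{\bf MSC(2020):} 46G25; 46B42; 46E27; 46B04.}}

\section{Introduction}

A polynomial $P$ on a Banach lattice is \emph{orthogonally additive} when
$P(x+y)=P(x)+P(y)$ for all disjoint $x$ and $y$. Sundaresan \cite{Sund}
described the homogeneous polynomials of this kind on $\ell_p$ and
$L_p$. On $C(K)$, those of degree $n$ are the polynomials
\begin{equation}\label{e:rep}
P_\mu(x)=\int_K x^n\,d\mu\,,
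\end{equation}
with $\mu$ a regular Borel signed measure. This was shown by
P\'erez-Garc\'ia and Villanueva \cite{PV} and by Benyamini, Lassalle and
Llavona \cite{BLL}. Carando, Lassalle and Zalduendo \cite{CLZ} gave
another proof, using the extension of $P$ to the bidual and an extreme
point argument.

The space $\Po$ of these polynomials carries the supremum norm and also
the regular norm studied by Bu and Buskes \cite{BB}. The main theorem of
Boyd, Ryan and Snigireva \cite{BRS} lists the extreme points of the two
unit balls. For the regular norm, and for the supremum norm in odd
degree, they are the polynomials $\pm x(t)^n$. For the supremum norm in
even degree, one must add the differences $x(s)^n-x(t)^n$ with $s\ne t$.

The even case is the substantial one. In \cite{BRS}, the norm is first
transferred to measures and a predual is constructed. The predual is
embedded in $C(K\sqcup K^2)$, and the candidates are obtained from the
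theorem on extreme points of dual balls of subspaces of spaces of
continuous functions \cite[V.8.6]{DS}. The candidates are then shown to
be extreme by reduction to two further theorems. One is the
Arens--Kelley description \cite{AK} of the extreme points for the
variation norm. The other describes the extreme points for the dual of
the diameter seminorm; it is due to Cabello S\'anchez \cite{Cabello} and,
independently, to Gonz\'alez and Uspenskij \cite{GU} (see also
\cite{FS}).

The proof given here needs neither the predual, nor the embedding, nor
any of these three theorems. It rests on two descriptions of the unit
ball in even degree. The ball consists of the differences of two positive
measures of mass at most one, so the positive and negative parts can be
perturbed separately. It also consists of the measures whose values lie
in $[-1,1]$, so no perturbation inside the ball can change a value
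$\pm1$. The first remark gives necessity and the second gives
sufficiency. The variation norm is handled in the same argument. The
perturbation itself is classical: it is the usual way of showing that an
extreme positive functional is multiplicative (see \cite{Phelps}).

In Section~\ref{s:rep} we prove (\ref{e:rep}) by a finite difference
argument. A reader who prefers to quote this formula, as is done in
\cite{BRS}, can skip that section. The norms are computed in
Section~\ref{s:norms}, and the main theorem is proved in
Section~\ref{s:main}. The rest of the paper treats isometries and exposed
points, and is not needed for the main theorem. The theorems proved here
are all known; what is offered is a simpler route to them.

\subsection*{Preliminaries}

Throughout, $K$ and $L$ are non-empty compact Hausdorff spaces, scalars
are real and $n\ge1$. We write $P=\widehat A$ when $P(x)=A(x,\dots,x)$
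for a bounded symmetric $n$-linear form $A$ on $C(K)$; this form is
unique. The supremum of $|P(x)|$ over the closed unit ball is denoted by
$\|P\|_\infty$. The inequality $\widehat A\le\widehat B$ means that
$A\le B$ on $n$-tuples of non-negative functions. When $P$ and $-P$ have
a least upper bound $|P|$ in this order, the \emph{regular norm} of $P$
is $\|P\|_r=\|\,|P|\,\|_\infty$.

Let $\MK$ be the space of regular Borel signed measures on $K$, and put
$$
\|\mu\|_1=\mu^+(K)+\mu^-(K)\,,\qquad
\|\mu\|_0=\max\{\mu^+(K),\mu^-(K)\}\,.
$$
We use the Hahn--Jordan decomposition and the Riesz representation
theorem. The latter identifies $(\MK,\|\cdot\|_1)$ with the dual Banach
lattice of $C(K)$, so that in particular
\begin{equation}\label{e:pos}
\mu^\pm(K)=\sup\Bigl\{\pm\int_K f\,d\mu: f\in C(K),\ 0\le f\le1\Bigr\}\,.
\end{equation}
For a bounded Borel function $g$, we write $g\mu$ for the measure
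$g\,d\mu$. It belongs to $\MK$, and $|g\mu|=|g|\,|\mu|$. Finally, a point
$\mu$ of a convex set $B$ is extreme if and only if $\mu\pm\nu\in B$
implies $\nu=0$.

\section{Orthogonally additive polynomials and measures}\label{s:rep}

Each $P_\mu$ is orthogonally additive. Its symmetric form is
$\int_K x_1\cdots x_n\,d\mu$, and setting $x_2=\dots=x_n=1$ shows that
$P_\mu$ determines $\mu$. The next theorem shows that $\mu\mapsto P_\mu$
is a linear bijection of $\MK$ onto $\Po$.

\begin{theorem}[\cite{PV,BLL}]\label{t:rep}
If $P=\widehat A\in\Po$, then $P(x)=A(x^n,1,\dots,1)$ for all
$x\in C(K)$. Hence $P=P_\mu$, where $\mu$ represents the functional
$A(\cdot,1,\dots,1)$.
\end{theorem}

\begin{proof}
Fix $x$ with $\|x\|_\infty\le1$ and consider the $n$-homogeneous
polynomial
$$
D(w)=P(xw)-A(x^nw,w,\dots,w)\,,\qquad w\in C(K)\,.
$$
We must show that $D(1)=0$. Let $\varepsilon>0$.

\medskip\noindent
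Step 1. \emph{If $\|w\|_\infty\le1$ and $w$ vanishes on
$x^{-1}(a+\varepsilon\Z)$ for some $a\in\R$, then
$|D(w)|\le2n\|A\|\varepsilon$.}

Only finitely many of the open sets
$U_i=\{a+i\varepsilon<x<a+(i+1)\varepsilon\}$ are non-empty. For each of
these, choose $c_i\in x(U_i)$ and put $w_i=w1_{U_i}$. The $w_i$ are
continuous, because $w$ vanishes on the boundary of $U_i$. They are
disjoint and their sum is $w$. Let $y=\sum c_iw_i$ and
$z=\sum c_i^nw_i$. Orthogonal additivity gives
$P(w+\tau z)=\sum(1+\tau c_i^n)^nP(w_i)$ for all $\tau\in\R$. Comparing
coefficients of $\tau$, we obtain
$$
A(z,w,\dots,w)=\sum c_i^nP(w_i)=P(y)\,.
$$
The estimate follows, since $xw$, $y$ and $w$ lie in the unit ball,
$\|xw-y\|_\infty\le\varepsilon$ and $\|x^nw-z\|_\infty\le n\varepsilon$.

\medskip\noindent
Step 2. Choose disjoint continuous $\varepsilon$-periodic functions
$\phi_0,\dots,\phi_n$ from $\R$ to $[0,1]$, each attaining the value $1$.
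For $\theta\in\R^{n+1}$, put $w_\theta=1-\sum_j\theta_j\,\phi_j\circ x$.
Then $D(w_\theta)$ is a polynomial of degree at most $n$ in $n+1$
variables. Each of its monomials omits a variable, and so
$$
\sum_{\theta\in\{0,1\}^{n+1}}(-1)^{\theta_0+\dots+\theta_n}D(w_\theta)=0\,.
$$
The term with $\theta=0$ is $D(1)$. Step 1 applies to every other term,
with $a$ chosen so that $\phi_j(a)=1$ for some $j$ with $\theta_j=1$.
Thus $|D(1)|\le2^{n+2}n\|A\|\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{The two norms on $\Po$}\label{s:norms}

We next express the norms of $P_\mu$ in terms of $\mu$. The formulae are
those of \cite{BRS}.

\begin{proposition}\label{p:norms}
Let $\mu\in\MK$.
\begin{itemize}
\item[(a)] $\|P_\mu\|_\infty=\|\mu\|_1$ for odd $n$, and
$\|P_\mu\|_\infty=\|\mu\|_0$ for even $n$.
\item[(b)] $|P_\mu|=P_{|\mu|}$ and $\|P_\mu\|_r=\|\mu\|_1$ for every $n$.
\end{itemize}
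\end{proposition}

\begin{proof}
(a) The map $x\mapsto x^n$ takes the unit ball of $C(K)$ onto itself when
$n$ is odd, and onto $\{f:0\le f\le1\}$ when $n$ is even. In the even
case, apply (\ref{e:pos}).

(b) Clearly $P_{|\mu|}\ge\pm P_\mu$. Suppose that
$\widehat B\ge\pm P_\mu$, and let $w$ be the product of
$x_2,\dots,x_n\ge0$. The functional $B(\cdot,x_2,\dots,x_n)$ majorises
$\pm w\mu$, so it majorises $|w\mu|=w|\mu|$. Hence
$\widehat B\ge P_{|\mu|}$. This proves that $|P_\mu|=P_{|\mu|}$, and (a)
gives $\|P_{|\mu|}\|_\infty=|\mu|(K)$.
\end{proof}

\section{Extreme points and isometries}

\subsection{The extreme points in $\MK$ and $\Po$}\label{s:main}

Let $S$ be the set of positive measures in $\MK$ of mass at most $1$.
Let $B_1$ and $B_0$ be the closed unit balls for $\|\cdot\|_1$ and
$\|\cdot\|_0$. Then $B_1=\{\mu:|\mu|\in S\}\subset B_0$, and
\begin{equation}\label{e:ball}
B_0=S-S=\{\mu\in\MK:|\mu(E)|\le1\text{ for every Borel set }E\}\,.
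\end{equation}
Indeed, the Jordan decomposition puts the first set inside the second,
the second is plainly inside the third, and the Hahn decomposition puts
the third inside the first.

\begin{lemma}\label{l:perturb}
If $\lambda\in S$ is neither $0$ nor a Dirac measure $\delta_t$, then
there is a Borel function $g$ with $|g|\le1$, $g\lambda\ne0$ and
$(1\pm g)\lambda\in S$.
\end{lemma}

\begin{proof}
By compactness, some point $t$ has no open neighbourhood of measure $0$.
If all its open neighbourhoods had measure $1$, regularity would give
$\lambda=\delta_t$. So there is an open set $E$ with $c=\lambda(E)$
strictly between $0$ and $1$. Take $g=1_E-c$. Then
$(g\lambda)(E)=c-c^2\ne0$. The measures $(1\pm g)\lambda$ are positive
and, with $m=\lambda(K)$, their masses are $m\pm c(1-m)\le1$.
\end{proof}

\begin{theorem}\label{t:main}
The extreme points of $B_1$ are the measures $\pm\delta_t$, $t\in K$. The
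extreme points of $B_0$ are these measures together with the measures
$\delta_s-\delta_t$, where $s,t\in K$ and $s\ne t$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $\mu$ be extreme in $B_0$, so that $\mu\neq0$. If
$\mu^+$ were neither $0$ nor a Dirac measure, the lemma would give a
non-zero measure $g\mu^+$ with
$$
\mu\pm g\mu^+=(1\pm g)\mu^+-\mu^-\in S-S=B_0\,,
$$
which is impossible. By symmetry, $\mu^-$ is also $0$ or a Dirac measure,
and so $\mu$ is on the list. If $\mu$ is extreme in $B_1$, apply the
lemma to $|\mu|$ instead. As $|\mu\pm g\mu|=(1\pm g)|\mu|$, we find in
the same way that $|\mu|=\delta_t$ for some $t$, that is,
$\mu=\pm\delta_t$.

\emph{Sufficiency.} Let $\mu=\delta_s-\delta_t$ with $s\neq t$, and
suppose that $\mu\pm\nu\in B_0$. By (\ref{e:ball}), $\nu$ vanishes on
every Borel set on which $\mu$ takes the value $\pm1$. So it vanishes on
$\{s\}$, on $\{t\}$, and on $\{s\}\cup F$ for every Borel set
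$F\subset K\setminus\{s,t\}$. By additivity, $\nu=0$. The same argument
with $t$ omitted applies to $\mu=\pm\delta_s$. These last measures lie in
$B_1\subset B_0$, so they are extreme in $B_1$ as well.
\end{proof}

Write $\delta_t^n$ for the polynomial $x\mapsto x(t)^n$.
Theorem~\ref{t:rep} and Proposition~\ref{p:norms} translate
Theorem~\ref{t:main} into the main theorem of \cite{BRS}.

\begin{corollary}[Boyd, Ryan and Snigireva]\label{c:main}
For every compact Hausdorff space $K$, the set of extreme points of the
closed unit ball of $\Po$ is
\begin{itemize}
\item[(a)] $\{\pm\delta_t^n:t\in K\}$, for the regular norm with any $n$
and for the supremum norm with $n$ odd;
\item[(b)] $\{\pm\delta_t^n:t\in K\}\cup
\{\delta_s^n-\delta_t^n:s,t\in K,\ s\ne t\}$, for the supremum norm with
$n$ even.
\end{itemize}
\end{corollary}

\subsection{The isometries of the predual}

For the applications, it is convenient to adjoin an isolated point to
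$K$. Put $K_*=K\sqcup\{*\}$, extend each $x\in C(K)$ by $x(*)=0$, and
let $\delta_*=0$ in $\MK$. The extreme points of $B_0$ then have the
single form $\delta_a-\delta_b$ with $a\ne b$ in $K_*$, and the pair
$(a,b)$ is determined by the measure. The norm introduced in \cite{BRS}
becomes a diameter:
$$
\|x\|_d:=\|x^+\|_\infty+\|x^-\|_\infty=\max_{K_*}x-\min_{K_*}x
=\sup_{\mu\in S-S}\int_Kx\,d\mu\,.
$$
The last expression shows that the dual norm of $\|\cdot\|_d$ is at most
$\|\cdot\|_0$. Equality holds by (\ref{e:pos}), since $\|f\|_d\le1$ when
$0\le f\le1$.

In this form, the Banach--Stone theorem of \cite{BRS} is a version of the
description of diameter preserving bijections in \cite{GM,Cabello,GU}.
The proof follows the usual method of applying the transpose to extreme
points.

\begin{theorem}\label{t:BS}
The linear isometries of $(C(K),\|\cdot\|_d)$ onto $(C(L),\|\cdot\|_d)$
are precisely the maps
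$$
Tx=\pm\bigl(x\circ\varphi-x(\varphi(*))\bigr)\,,
$$
where $\varphi\colon L_*\to K_*$ is a homeomorphism.
\end{theorem}

\begin{proof}
Such a map preserves diameters, and its inverse is the map defined by
$\varphi^{-1}$ and the same sign.

Conversely, let $T$ be a surjective linear isometry. Its transpose
preserves extreme points, so $T^t\delta_r=\delta_{a(r)}-\delta_{b(r)}$
for $r\in L$, with $a(r)\ne b(r)$ in $K_*$. Suppose that
$a(r)\ne a(r')$ and $b(r)\ne b(r')$. Then the sets $\{a(r),b(r')\}$ and
$\{b(r),a(r')\}$ are disjoint, so one of them omits $*$. On that set,
$T^t(\delta_r-\delta_{r'})$ takes the value $\pm2$, contrary to
(\ref{e:ball}).

Thus $a(r)\neq a(r')$ implies $b(r)=b(r')$. If $a$ takes two values, then
every $a(r'')$ differs from one of them, so $b$ is constant. Replacing
$T$ by $-T$ if necessary, we may therefore assume that $b$ has a constant
value $p$. Set $\varphi=a$ on $L$ and $\varphi(*)=p$. Then
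$Tx=x\circ\varphi-x(p)$ on $L_*$.

The functions $x\in C(K)$ separate the points of the compact space $K_*$,
so they determine its topology. Each $x\circ\varphi$ is continuous, and
hence so is $\varphi$. It is injective because the functions $Tx$
separate the points of $L_*$. Finally, for $q\ne p$ the extreme point
$\delta_q-\delta_p$ equals
$T^t(\delta_r-\delta_{r'})=\delta_{\varphi(r)}-\delta_{\varphi(r')}$ for
some $r\neq r'$ in $L_*$, so $q=\varphi(r)$. Therefore $\varphi$ is a
homeomorphism.
\end{proof}

If $\varphi(*)=*$, then $Tx=\pm x\circ\varphi$. Otherwise
$p=\varphi(*)$ and $t=\varphi^{-1}(*)$ are isolated points of $K$ and
$L$. Up to a common sign, we then have $Tx(t)=x(p)$ and
$Tx(s)=x(p)-x(\varphi(s))$ for $s\in L\setminus\{t\}$. These are the two
types of isometry found in \cite{BRS}.

\section{Exposed points in even degree}

A point $\mu\in B_0$ is \emph{weak$^*$ exposed} if there is $x\in C(K)$
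with $\|x\|_d=1$ such that $\mu$ is the only point of $B_0$ with
$\int x\,d\mu=1$. It is \emph{weak$^*$ strongly exposed} if $x$ can be
chosen so that, in addition, $\mu_k\in B_0$ and $\int x\,d\mu_k\to1$
imply $\|\mu_k-\mu\|_0\to0$. Such points are extreme. In \cite{BRS} they
are found through differentiability of the norm; here we use
(\ref{e:ball}).

\begin{theorem}\label{t:exposed}
Let $a\ne b$ in $K_*$. The point $\delta_a-\delta_b$ of $B_0$ is weak$^*$
exposed if and only if $\{a\}$ and $\{b\}$ are $G_\delta$ sets. It is
weak$^*$ strongly exposed if and only if $a$ and $b$ are isolated.
\end{theorem}

\begin{proof}
Placing any missing mass at $*$, we see that $B_0$ consists of the
restrictions to $K$ of the differences $\alpha-\beta$ of regular
probability measures on $K_*$. If $x$ has maximum $M$ and minimum $m$ on
$K_*$, with $M-m=1$, then
\begin{equation}\label{e:gap}
1-\int x\,d(\alpha-\beta)=\int(M-x)\,d\alpha+\int(x-m)\,d\beta\,.
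\end{equation}
So $x$ exposes $\delta_a-\delta_b$ exactly when it attains $M$ only at
$a$ and $m$ only at $b$. This forces $\{a\}$ and $\{b\}$ to be $G_\delta$
sets. Conversely, if they are, Urysohn's lemma provides continuous
functions $u,v\ge0$ on $K_*$ whose zero sets are $\{a\}$ and $\{b\}$. We
may then take for $x$ the function $v/(u+v)$ minus its value at $*$.

If $a$ and $b$ are isolated, then for this $x$ the two integrands on the
right of (\ref{e:gap}) have a positive lower bound off $a$ and off $b$,
respectively. Hence $\int x\,d(\alpha_k-\beta_k)\to1$ forces
$\alpha_k\to\delta_a$ and $\beta_k\to\delta_b$ in norm.

If $a$ is not isolated and $x$ is any exposing function, choose
$a_k\ne a$ with $x(a_k)\to x(a)$. The integrals of $x$ against
$\delta_{a_k}-\delta_b$ tend to $1$, although these measures stay at
distance $1$ from $\delta_a-\delta_b$. The case of $b$ is symmetric.
\end{proof}

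For even $n$, Proposition~\ref{p:norms} carries this over to
$(\Po,\|\cdot\|_\infty)$. An extreme point $\pm\delta_t^n$ or
$\delta_s^n-\delta_t^n$ is weak$^*$ exposed exactly when the points
involved are $G_\delta$ points of $K$, and weak$^*$ strongly exposed
exactly when they are isolated. In particular, all the extreme points
are weak$^*$ exposed if and only if $K$ is first countable.

\end{document}
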